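\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lemma}
\declaretheorem[name=Claim,sibling=thm]{claim}
\declaretheorem[name=Remark,sibling=thm,style=remark]{remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cF}{\mathcal{F}}

\title{Biasing polynomials with adversarial coins\\
(or: Does the coin problem need independence?)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

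\begin{abstract}
The coin problem asks how well a test can tell slightly biased coins from fair ones. Cohen, Ganor and Raz showed that small-width branching programs remain fooled when an adversary chooses the bias of each coin after seeing the earlier outcomes, that is, when the coins form a Santha--Vazirani source. For polynomials over finite fields, and for circuits with modular gates, the known coin theorems do not cover such an adversary.

We settle the adversarial problem for these tests. If $P$ has degree $d$ over any field, and $\bX,\bY$ are Santha--Vazirani sources of bias $\eps$, then
\[
\Pr[P(\bX)\neq0]\le\Big(\frac{1+2\eps}{1-2\eps}\Big)^{d}\Pr[P(\bY)\neq0],
\]
and this is sharp. Over $\F_2$, the supremum of the distinguishing advantage is exactly $\tanh(d\,\operatorname{artanh}2\eps)$. The same bounds hold against a random coalition that learns its membership in advance. As a consequence, Santha--Vazirani sources fool $\AC[p]$ circuits of size $s$ and depth $D$ with error $O(\eps\log^{D-1}s)$ for constant $D$, and the exponent is optimal.
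\end{abstract}

\section{Introduction}

A slightly biased coin is the simplest imperfect source of randomness. Given enough tosses, majority detects any bias. Weaker tests need the bias to be noticeable, and determining how noticeable is known as the \emph{coin problem}. It underlies lower bounds for hardness amplification \cite{SV10}, size hierarchy theorems \cite{LSSTV}, and separations between notions of computational entropy \cite{IM21}.

The usual formulation takes the tosses to be independent. If the bias is meant to model a faulty device or a dishonest participant, that is a strong assumption. Fix $0\le\eps<1/2$, and write $\bU$ for the uniform distribution on $\zo^n$. We consider three ways to produce $n$ bits, each only ``$\eps$ away'' from a fair coin.

\begin{description}
\item[Adversary 1: the biases are fixed in advance.] The bits are independent, and each equals $1$ with probability in $[1/2-\eps,1/2+\eps]$.

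\item[Adversary 2: the biases depend on the past.] In each round the adversary looks at the outcomes so far, picks a coordinate that is still unset, and tosses for it a coin of its choice with probability in $[1/2-\eps,1/2+\eps]$. We call the result an \emph{$\eps$-SV source}. The original definition of Santha and Vazirani \cite{SV86} is the special case in which the order is $1,\dots,n$.

\item[Adversary 3: a random coalition plans ahead.] The adversary is told a set $\bT\subseteq[n]$ that contains each coordinate independently with probability $2\eps$. The bits are then announced in the order $1,\dots,n$. Bits outside $\bT$ are fresh fair coins. The adversary chooses each bit in $\bT$, knowing all of $\bT$ and all earlier bits. We call the result an \emph{$\eps$-coalition source}.
\end{description}

No computational limit is placed on any of them. The last two extend the first in different directions, and their powers cannot be combined.

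\begin{claim}\label{claim:models}
\begin{enumerate}
\item Every source of the first kind is an $\eps$-SV source with the fixed order $1,\dots,n$, and every such SV source is an $\eps$-coalition source.
\item An adversary who learns $\bT$ and may then choose the order can force the parity of the bits whenever $\bT\ne\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof sketch]
To simulate a coin of probability $\theta$ when $\eps>0$, a member of the coalition announces $1$ with probability $(\theta-1/2+\eps)/(2\eps)$. For the second part, schedule a member of the coalition last.
\end{proof}

Does adaptivity, or advance planning, let an adversary be noticed at a much smaller bias than independent coins would need? We show that for low-degree polynomials and for $\AC[p]$ it does not. For polynomials we find the exact worst case.

\subsection{The coin problem}

Cohen, Ganor and Raz \cite{CGR14}, strengthening results of Brody and Verbin \cite{BV10} and Steinberger \cite{Ste13}, proved that independence is unnecessary for read-once branching programs. Every Santha--Vazirani source of bias $O(1/\log^{W-2}n)$ fools programs of length $n$ and constant width $W$ that read the bits in order. They also showed that independent coins of bias $1/O(\log s)^{D-1}$ fool $\AC$ circuits of size $s$ and depth $D$.

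For $\AC$, the switching lemma \cite{Has86} handles the other two adversaries as well. Both can be simulated by applying a random restriction and then filling in the unset bits. If the restricted circuit is constant, it does not matter how they are filled in.

One parity gate defeats this argument. It also changes what is true, as the second part of Claim~\ref{claim:models} shows. For polynomials of degree $d$ and \emph{independent} coins, the advantage is known to be $O(\eps d)$. Over $\F_2$ this follows from the level-one Fourier bound of \cite{CHLT19} (see also \cite{Agr20}). Over other fields it follows from the recent Fourier bounds of \cite{CHLLTV}.

These methods do not reach Adversaries 2 and 3. An SV source can be correlated with any prescribed function of the earlier bits, so its Fourier coefficients need not decay with the level. Reductions from majority, as in \cite{SV10,LSSTV}, have to sample the source by a simple map, whereas our adversaries may be arbitrarily complicated. A hybrid argument gives only the bound $\eps n$. This leaves open whether SV sources of inverse polylogarithmic bias fool $\AC[p]$, and that is the question we answer.

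\subsection{Contributions}

Throughout, let
\[
w=\frac{1+2\eps}{1-2\eps}.
\]
Call $A\subseteq\zo^n$ a \emph{degree-$d$ event} over a field $\F$ if there are polynomials $P_1,\dots,P_m$ over $\F$, each of degree at most $d$, such that
\[
A=\{x: P_i(x)\ne0\text{ for some }i\}.
\]
There is no bound on $m$, so every DNF of width $d$ defines a degree-$d$ event. A polynomial is \emph{Boolean-valued} if it maps $\zo^n$ into $\zo$. Its values are then read as real numbers inside expectations.

\begin{restatable}{thm}{svthm}\label{thm:sv}
Let $\F$ be any field, and let $\bX,\bY$ be $\eps$-SV sources.
\begin{enumerate}
\item Every degree-$d$ event $A$ satisfies $\Pr[\bX\in A]\le w^d\Pr[\bY\in A]$.
\item Every Boolean-valued polynomial $P$ of degree at most $d$ satisfies
\[
|\E P(\bX)-\E P(\bY)|\le\frac{w^d-1}{w^d+1}\le2\eps d.
\]
\end{enumerate}
For every $d\ge1$ and every $\eps$, the first bound is attained over every field, and the bound $(w^d-1)/(w^d+1)$ is approached over $\F_2$ as $n\to\infty$.
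\end{restatable}

Either source may be taken to be $\bU$. The first part has no additive error, so it also controls events of exponentially small probability. It implies the additive bound
\begin{equation}\label{eq:additive}
\Pr[\bX\in A]-\Pr[\bY\in A]\le1-w^{-d}\le d(1-w^{-1})\le4\eps d.
\end{equation}

For coalitions we prove something more structural. A single monotone family bounds what every coalition can achieve, and for a low-degree event this family has no sharp threshold. An \emph{up-set} is a family of subsets of $[n]$ closed under taking supersets. We write $\mu_\theta(B)$ for the probability that a set containing each element independently with probability $\theta$ belongs to $B$.

\begin{restatable}{thm}{monothm}\label{thm:mono}
For every $A\subseteq\zo^n$ there is an up-set $B$ with $|B|=|A|$ and the following properties.
\begin{enumerate}
\item Fix any coalition $T\subseteq[n]$ and any strategy for it, and let $\bX$ be the resulting string. For a uniformly random $\bS\subseteq[n]$,
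\[
\Pr[\bS\setminus T\in B]\le\Pr[\bX\in A]\le\Pr[\bS\cup T\in B].
\]
\item If $A$ is a degree-$d$ event over some field, then $\mu_{1/2+\eps}(B)\le w^d\mu_{1/2-\eps}(B)$ for all $0\le\eps<1/2$.
\end{enumerate}
Moreover, both bounds of Theorem~\ref{thm:sv} remain true when either or both sources are $\eps$-coalition sources.
\end{restatable}

A coalition can in particular commit to its bits before the game starts. Let $A$ be a degree-$d$ event, and let $\bT$ contain each coordinate independently with probability $\delta<1$. Taking $x$ uniform on the coordinates outside $\bT$, we obtain
\[
\E_{\bT}\Big[\max_{z\in\zo^{\bT}}\Pr_x[(x,z)\in A]-\min_{z\in\zo^{\bT}}\Pr_x[(x,z)\in A]\Big]\le2\delta d.
\]
This is a substitute for the statement that a random restriction makes a width-$d$ DNF constant. A polynomial need not become constant, but its average over the restricted coordinates nearly does.

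We next turn to circuits. An $\AC[p]$ circuit has unbounded fan-in AND, OR and $\mathrm{MOD}_p$ gates. Negations do not count toward its depth. Logarithms are base two.

\begin{restatable}{thm}{circthm}\label{thm:circ}
For every prime $p$ there is a constant $c$ such that the following holds. Let $C$ be an $\AC[p]$ circuit of size $s\ge2$ and depth $D\ge1$. Put $L=c^D(\log s)^{D-1}$ and $\alpha=\Pr[C(\bU)=1]$. If $\eps\le1/4$ and $\bX$ is an $\eps$-SV source or an $\eps$-coalition source, then
\[
|\Pr[C(\bX)=1]-\alpha|\le\eps L.
\]
If $\alpha>0$, then also $\Pr[C(\bX)=1]\le2\alpha\,(4/\alpha)^{\eps L}$.
\end{restatable}

The exponent $D-1$ is optimal. For constant $D\ge2$, there are $\AC$ circuits of size $\exp(O(\eps^{-1/(D-1)}))$ that detect even independent coins of bias $\eps$ \cite{OW07,Ama09}. One consequence of the theorem is that a randomized $\AC[p]$ circuit can run directly on an SV source of bias $o(1/L)$, although no deterministic procedure extracts a less biased bit from every such source \cite{SV86}.

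We give two further applications. The first is to random walks on expanders.

\begin{restatable}{thm}{walkthm}\label{thm:walk}
Consider a regular undirected graph whose nontrivial normalized eigenvalues have absolute value at most $\lambda\le1/12$. Label half of its vertices $0$ and half $1$. Let $\bX$ be the sequence of labels on an $n$-vertex random walk from a uniform start. Then $\bX$ fools Boolean-valued polynomials of degree $d$ with error $3\lambda d$. It fools the circuits of Theorem~\ref{thm:circ} with error $3\lambda L/2$.
\end{restatable}

The second allows the coalition to be highly structured. A random set $\bT$ is \emph{$\kappa$-spread} if $\Pr[R\subseteq\bT]\le\kappa^{|R|}$ for every set $R$.

\begin{restatable}{thm}{spreadthm}\label{thm:spread}
Let $n\ge2$ and $d\ge1$. Let $\bX$ be produced as by Adversary 3, except that the coalition $\bT$ is drawn from an arbitrary $\kappa$-spread distribution. Then every degree-$d$ event $A$ satisfies
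\[
|\Pr[\bX\in A]-\Pr[\bU\in A]|=O\big(\sqrt{\kappa d\log n}\big).
\]
\end{restatable}

For example, a random Hamilton cycle on $m$ vertices is $O(1/m)$-spread. So polynomials of degree $o(m/\log m)$ cannot detect a Hamilton cycle planted in $G(m,1/2)$. This is optimal up to the logarithm: thresholding the number of edges has constant advantage, and has probabilistic degree $O(m)$ \cite{AW15}. The theorem gives nothing for planted cliques of polynomial size, whose edge sets are not sufficiently spread. Our methods also do not apply to moduli with two distinct prime factors.

\subsection{Related work}

\paragraph{Coins and polynomials.}
Limaye et al.\ \cite{LSSTV} proved tight size lower bounds for $\AC[\oplus]$ formulas solving the coin problem. Srinivasan \cite{Sri23} and Byramji, Dahiya and Lovett \cite{BDL26} proved degree lower bounds for separating two slices of the cube. Chattopadhyay et al.\ \cite{CHLLTV} obtained exponentially small correlation bounds over every field, and Li \cite{Li26} recast their argument in terms of filtrations.

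The closest predecessor of our multiplicative bound is due to Impagliazzo and McGuire \cite{IM21}, who call such a bound \emph{pseudodensity}. They show that independent $\eps$-biased coins raise the acceptance probability of a depth-$d$ decision tree by a factor $e^{O(\eps d)}$ at most. For polynomials of degree $O(1/\eps)$ in fixed positive characteristic, they bound the increase by a large constant factor. Theorem~\ref{thm:sv} gives the decision-tree behavior for polynomials over every field, and for adaptive coins.

Cohen, Peri and Ta-Shma \cite{CPT21} showed that expander walks fool $\AC$ and symmetric functions; see also \cite{GV22}. The bibliography of \cite{CG26} lists a recent manuscript on expander walks and low-degree polynomials that we have not seen. We therefore present Theorem~\ref{thm:walk} as an illustration and claim no priority for it.

\paragraph{Hilbert functions and games.}
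The use of Hilbert functions against low-degree polynomials goes back to Smolensky \cite{Smo93}; see also \cite{NW15,KS18}. Lemma~\ref{lemma:dual} is a form of Reed--Muller duality. The recursion for lexicographic leading monomials in Lemma~\ref{lemma:rec} is known from work on order shattering and the lex game \cite{ARS02,FRR06}. Sequential coin flipping with faulty players was studied by Lichtenstein, Linial and Saks \cite{LLS89}. For monotone functions, the relation between random control and biased product measures appears in the random-turn games of Peres, Schramm, Sheffield and Wilson \cite{PSSW07}. What we add is that a weighted Hilbert series bounds the value of these games for an arbitrary event, and that low degree forces this series to be nearly symmetric.

\subsection{Technical overview}

We first describe the potential function that all the proofs share.

\subsubsection{Degrees bound what an adversary can do}

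The functions supported on a set $A$ form a vector space of dimension $|A|$. Choose a basis whose degrees are as small as possible, and record these $|A|$ degrees. If $A$ is the whole cube, the degrees are binomially distributed. We treat a basis element of degree $k$ as if it were a string of Hamming weight $k$, and sum the resulting probabilities under coins of probability $1/2+\eps$. Call this sum $\Psi^+(A)$. Define $\Psi^-(A)$ in the same way using $1/2-\eps$.

Degree is unaffected by permuting or complementing variables. As a result, one exact sequence shows that $\Psi^+$ cannot increase in expectation, whichever coordinate the adversary picks and whichever value it favors. Likewise $\Psi^-$ cannot decrease. So the probability of reaching $A$ lies between $\Psi^-(A)$ and $\Psi^+(A)$.

\subsubsection{Theorem~\ref{thm:sv}}

If $P$ has degree $d$ and is nonzero exactly on $A$, multiplication by $P$ turns polynomials \emph{restricted to} $A$ into polynomials \emph{supported on} $A$. It raises degree by at most $d$. These two spaces are also dual, and duality reflects degree $k$ to degree $n-k$. Our list of degrees is therefore bounded by its own reflection, shifted by $d$. Reflection exchanges $\Psi^+$ and $\Psi^-$, and the shift costs exactly $w^d$.

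\subsubsection{Theorem~\ref{thm:mono}}

A coalition with advance knowledge calls for one object that works for all coalitions. We use the set of lexicographic leading monomials of functions supported on $A$. Membership in this set is described by a game in which each coordinate is chosen either in favor of $A$ or against it. Giving the coalition's coordinates to one side bounds what the coalition can do. The biased measures of this set are in turn bounded by $\Psi^+$ and $\Psi^-$.

\subsubsection{Theorems~\ref{thm:circ}, \ref{thm:walk} and \ref{thm:spread}}

We approximate a circuit by a sequence of increasingly accurate probabilistic polynomials. Consecutive approximations differ on rare low-degree events. Since Theorem~\ref{thm:sv} is multiplicative, their contributions form a convergent series. The labels on an expander walk form an SV source. For spread coalitions, we apply the fractional Kahn--Kalai theorem to the monotone family from Theorem~\ref{thm:mono}.

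\section{Technical tools}

Fix a field $\F$. We identify functions $\zo^n\to\F$ with multilinear polynomials and write $x^S=\prod_{i\in S}x_i$. For every integer $k$, let $V_k$ be the space of functions of degree at most $k$, so $V_k=\{0\}$ when $k<0$. Once a coordinate $j$ has been specified, $A_b\subseteq\zo^{n-1}$ denotes the set of strings that lie in $A$ when $x_j=b$ is inserted.

\subsection{Comparing multisets}

For a finite multiset $M$ of integers, let $N_M(k)$ be the number of its elements that are at most $k$. Write $M\succeq M'$ if $|M|=|M'|$ and $N_M(k)\le N_{M'}(k)$ for every $k$.

\begin{claim}\label{claim:dom}
If $M\succeq M'$, then $\sum_{k\in M}\varphi(k)\ge\sum_{k\in M'}\varphi(k)$ for every nondecreasing $\varphi$. The reverse inequality holds for every nonincreasing $\varphi$.
\end{claim}

\begin{proof}
For each $i$, the $i$th smallest element of $M$ is at least the $i$th smallest element of $M'$.
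\end{proof}

We will apply this to the following two functions, defined on all integers $k$:
\[
\varphi^+_n(k)=(\tfrac12+\eps)^k(\tfrac12-\eps)^{n-k},\qquad
\varphi^-_n(k)=\varphi_n^+(n-k).
\]
Since $\varphi^+_n(k+1)=w\,\varphi^+_n(k)$, the first is nondecreasing and the second is nonincreasing.

\subsection{Degree profiles}

For $A\subseteq\zo^n$, let $J_A$ be the space of functions that vanish outside $A$. Set
\[
h_A(k)=\dim(J_A\cap V_k),\qquad r_A(k)=\dim\{v|_A:v\in V_k\}.
\]
The function $h_A$ is nondecreasing, vanishes for $k<0$, and equals $|A|$ for $k\ge n$. The \emph{degree profile} $\Delta(A)$ is the multiset of $|A|$ integers with $N_{\Delta(A)}=h_A$. Our two potentials are
\[
\Psi^{\pm}(A)=\sum_{k\in\Delta(A)}\varphi^\pm_n(k).
\]
When $n=0$, both equal $|A|\in\zo$.

\begin{lemma}\label{lemma:dual}
For every $A$ and every integer $k$, we have $r_A(k)=|A|-h_A(n-k-1)$.
\end{lemma}

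\begin{proof}
Consider the nondegenerate bilinear form
\[
\langle u,v\rangle=\sum_{x\in\zo^n}(-1)^{x_1+\dots+x_n}u(x)v(x).
\]
If some coordinate lies outside $S\cup R$, summing over it shows that $\langle x^S,x^R\rangle=0$. Hence $V_k$ and $V_{n-k-1}$ are orthogonal. Their dimensions add up to $2^n$, so each is the orthogonal complement of the other.

For $u\in J_A$, the value $\langle u,v\rangle$ depends only on $v|_A$. This gives a nondegenerate pairing between $J_A$ and $\F^A$. The elements of $J_A$ that annihilate $\{v|_A:v\in V_k\}$ therefore form a space of dimension $|A|-r_A(k)$. By the previous paragraph, that space is $J_A\cap V_{n-k-1}$.
\end{proof}

\subsection{Probabilistic polynomials and spread distributions}

The next two results are needed only in Section~\ref{sec:apps}. The first is the Razborov--Smolensky approximation \cite{Raz87,Smo87}, with the dependence on the error obtained by Kopparty and Srinivasan \cite{KS18}. We recall its proof in the appendix.

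\begin{restatable}{lemma}{rslemma}\label{lemma:rs}
For every prime $p$ there is a constant $c_0\ge1$ such that the following holds. Let $C$ be an $\AC[p]$ circuit of size $s\ge2$ and depth $D\ge1$, and put $L_0=c_0^D(\log s)^{D-1}$. For each integer $j\ge1$ there is a random Boolean-valued polynomial $\bQ_j$ over $\F_p$, of degree at most $jL_0$, such that $\Pr[\bQ_j(x)\ne C(x)]\le2^{-j}$ for every $x$.
\end{restatable}

The second is the fractional Kahn--Kalai theorem, stated for spread distributions.

\begin{thm}[Frankston, Kahn, Narayanan and Park \cite{FKNP21}]\label{thm:fknp}
There is an absolute constant $K$ with the following property. Let $n\ge2$, and let $\cF$ be an up-set of subsets of $[n]$ that supports a $q$-spread distribution. If $Kq\log n\le\delta\le1$, then $\mu_\delta(\cF)\ge1/2$.
\end{thm}

\section{Proof of Theorem~\ref{thm:sv}}

We begin with the effect of a single toss. Low degree plays no role in the first two lemmas.

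\begin{lemma}\label{lemma:step}
For every $A\subseteq\zo^n$, every coordinate $j$ and every $b\in\zo$,
\begin{align*}
\Psi^+(A)&\ge(\tfrac12+\eps)\Psi^+(A_b)+(\tfrac12-\eps)\Psi^+(A_{1-b}),\\
\Psi^-(A)&\le(\tfrac12-\eps)\Psi^-(A_b)+(\tfrac12+\eps)\Psi^-(A_{1-b}).
\end{align*}
\end{lemma}

\begin{proof}
Setting $x_j=1-b$ maps $J_A\cap V_k$ linearly into the functions of degree at most $k$ supported on $A_{1-b}$. An element $u$ of the kernel has the form $u=\ell v$, where $v=u|_{x_j=b}\in J_{A_b}$. Here $\ell=x_j$ if $b=1$, and $\ell=1-x_j$ if $b=0$. Since $v$ does not involve $x_j$, we have $\deg u=\deg v+1$ whenever $v\ne0$. Thus
\[
h_A(k)\le h_{A_{1-b}}(k)+h_{A_b}(k-1).
\]
Together with $|A|=|A_0|+|A_1|$, this says that
\[
\Delta(A)\ \succeq\ \Delta(A_{1-b})\uplus\{k+1:k\in\Delta(A_b)\},
\]
where $\uplus$ is the union of multisets. Now apply Claim~\ref{claim:dom} to $\varphi_n^+$ and to $\varphi_n^-$, using
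\[
\varphi_n^\pm(k+1)=(\tfrac12\pm\eps)\varphi_{n-1}^\pm(k),\qquad
\varphi_n^\pm(k)=(\tfrac12\mp\eps)\varphi_{n-1}^\pm(k).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:sandwich}
For every $A\subseteq\zo^n$ and every $\eps$-SV source $\bX$,
\[
\Psi^-(A)\le\Pr[\bX\in A]\le\Psi^+(A).
\]
\end{lemma}

\begin{proof}
By averaging, we may assume that the adversary is deterministic. We use induction on $n$; the case $n=0$ is an equality. Suppose the adversary first picks coordinate $j$ and sets it to $1$ with probability $\theta$. After either outcome, the remaining bits form an $\eps$-SV source. By induction,
\[
\theta\Psi^-(A_1)+(1-\theta)\Psi^-(A_0)\le\Pr[\bX\in A]\le\theta\Psi^+(A_1)+(1-\theta)\Psi^+(A_0).
\]
The outer expressions are affine in $\theta$. At both endpoints $\theta=1/2\pm\eps$, Lemma~\ref{lemma:step} bounds the left one below by $\Psi^-(A)$ and the right one above by $\Psi^+(A)$. The same bounds therefore hold throughout the interval.
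\end{proof}

The degree enters through the following comparison.

\begin{lemma}\label{lemma:reflect}
If $A$ is a degree-$d$ event over $\F$, then $\Psi^+(A)\le w^d\,\Psi^-(A)$.
\end{lemma}

\begin{proof}
We first show that, for every integer $k$,
\begin{equation}\label{eq:mult}
r_A(k)\le h_A(k+d).
\end{equation}
Let $P_1,\dots,P_m$ define $A$. Let $E_i$ be the set on which $P_i\ne0$ and $P_1=\dots=P_{i-1}=0$. These sets partition $A$. Put $W_0=\{0\}$ and $W_i=P_1V_k+\dots+P_iV_k$.

Restriction to $E_i$ sends $W_{i-1}$ to zero. It maps $W_i$ onto $\{(P_iv)|_{E_i}:v\in V_k\}$, which has dimension $r_{E_i}(k)$ because $P_i$ has no zero on $E_i$. Hence $\dim W_i-\dim W_{i-1}\ge r_{E_i}(k)$. A function on $A$ is determined by its restrictions to the sets $E_i$, so
\[
\dim W_m\ge\sum_i r_{E_i}(k)\ge r_A(k).
\]
Since $W_m\subseteq J_A\cap V_{k+d}$, this proves \eqref{eq:mult}.

Now let $M$ be the multiset $\{n+d-t:t\in\Delta(A)\}$. By Lemma~\ref{lemma:dual} and \eqref{eq:mult},
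\[
N_M(k+d)=|A|-h_A(n-k-1)=r_A(k)\le h_A(k+d)
\]
for every $k$. That is, $M\succeq\Delta(A)$. Claim~\ref{claim:dom} gives
\[
\Psi^+(A)\le\sum_{t\in\Delta(A)}\varphi^+_n(n+d-t)=w^d\sum_{t\in\Delta(A)}\varphi_n^+(n-t)=w^d\,\Psi^-(A).\qedhere
\]
\end{proof}

These lemmas give the theorem, which we recall for convenience.

\svthm*

\begin{proof}
By Lemmas~\ref{lemma:sandwich} and \ref{lemma:reflect},
\[
\Pr[\bX\in A]\le\Psi^+(A)\le w^d\Psi^-(A)\le w^d\Pr[\bY\in A].
\]

For the second part, let $a=\E P(\bX)$ and $b=\E P(\bY)$, and assume $a\ge b$. The first part, applied to $P$ and to $1-P$, gives $a\le w^db$ and $1-b\le w^d(1-a)$. Adding these yields $1+(a-b)\le w^d(1-(a-b))$. Therefore
\[
a-b\le\frac{w^d-1}{w^d+1}=\tanh(d\,\operatorname{artanh}2\eps)\le2\eps d,
\]
where the last step uses the concavity of $\tanh$ on $[0,\infty)$.

It remains to show sharpness. The first bound is an equality for $A=\{x:x_1\cdots x_d\ne0\}$ and independent coins of probabilities $1/2+\eps$ and $1/2-\eps$.

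For the second, split $n=md$ variables into $m$ consecutive blocks of size $d$. Let $P$ be the sum over $\F_2$ of the $m$ block products. The adversary for $\bX$ processes the blocks in order. If the sum of the completed block products is $0$, it uses probability $1/2+\eps$ throughout the next block. Otherwise it uses $1/2-\eps$.

The running sum is then a two-state Markov chain. It moves from $0$ to $1$ with probability $(1/2+\eps)^d$, and from $1$ to $0$ with probability $(1/2-\eps)^d$. As $m\to\infty$, we get $\E P(\bX)\to w^d/(w^d+1)$. The opposite strategy gives a source $\bY$ with $\E P(\bY)\to1/(w^d+1)$.
\end{proof}

\begin{remark}
Over $\F_2$, the degree profile is invariant under invertible affine changes of variables. The same proof therefore allows a stronger adversary. In each round it may choose and bias any parity that is not determined by the earlier rounds.
\end{remark}

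\section{Proof of Theorem~\ref{thm:mono}}

Order the subsets of $[n]$ by the value of $\sum_{i\in S}2^i$. The first coordinate to be announced is thus the least significant. The \emph{leading set} of a nonzero function is the largest $S$ for which $x^S$ has a nonzero coefficient. By Gaussian elimination, the number of distinct leading sets in a subspace equals its dimension.

Let $B(A)$ be the family of leading sets of the nonzero elements of $J_A$. Then $|B(A)|=|A|$. In this section $A_0$ and $A_1$ refer to coordinate $1$, and we write $B_b=B(A_b)$, a family of subsets of $\{2,\dots,n\}$.

\begin{lemma}\label{lemma:rec}
We have
\[
B(A)=\{S\cup\{1\}:S\in B_0\cup B_1\}\ \cup\ (B_0\cap B_1).
\]
In particular, $B(A)$ is an up-set.
\end{lemma}

\begin{proof}
If $u\in J_{A_1}$ has leading set $S$, then $x_1u\in J_A$ has leading set $S\cup\{1\}$. The same holds for $(1-x_1)u$ when $u\in J_{A_0}$.

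Next let $S\in B_0\cap B_1$. Choose $u_b\in J_{A_b}$ with leading set $S$ and leading coefficient $1$. The function
\[
(1-x_1)u_0+x_1u_1=u_0+x_1(u_1-u_0)
\]
belongs to $J_A$. Every monomial $x^R$ of $u_1-u_0$ has $R$ smaller than $S$. Since coordinate $1$ is least significant, $R\cup\{1\}$ is also smaller than $S$. So this function has leading set $S$.

We have shown that the right-hand side is contained in $B(A)$. It has $|B_0|+|B_1|=|A|$ elements, so the two are equal. The final statement follows by induction, since unions and intersections of up-sets are up-sets and $B_0\cap B_1\subseteq B_0\cup B_1$.
\end{proof}

\begin{lemma}\label{lemma:game}
For every coalition $T$ and every strategy, the resulting string $\bX$ satisfies
\[
\Pr[\bS\setminus T\in B(A)]\le\Pr[\bX\in A]\le\Pr[\bS\cup T\in B(A)].
\]
\end{lemma}

\begin{proof}
We use induction on $n$, with equality when $n=0$. Let $T'=T\setminus\{1\}$ and $\bS'=\bS\setminus\{1\}$. For a family $G$, write $\nu(G)=\Pr[\bS'\cup T'\in G]$. By induction, once the first bit is $b$, the probability of reaching $A$ is at most $\nu(B_b)$.

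If $1\in T$, then Lemma~\ref{lemma:rec} gives
\[
\Pr[\bX\in A]\le\max_b\nu(B_b)\le\nu(B_0\cup B_1)=\Pr[\bS\cup T\in B(A)].
\]
If $1\notin T$, it gives
\[
\Pr[\bX\in A]\le\frac{\nu(B_0)+\nu(B_1)}2=\frac{\nu(B_0\cup B_1)+\nu(B_0\cap B_1)}2=\Pr[\bS\cup T\in B(A)].
\]

For the lower bound, take $\nu(G)=\Pr[\bS'\setminus T'\in G]$ instead. If $1\in T$, use
\[
\min_b\nu(B_b)\ge\nu(B_0\cap B_1)=\Pr[\bS\setminus T\in B(A)].
\]
If $1\notin T$, use the same averaging identity as before.
\end{proof}

The biased measures of $B(A)$ are controlled by the potentials of the previous section.

\begin{lemma}\label{lemma:compare}
For every $A$, we have $\Psi^-(A)\le\mu_{1/2-\eps}(B(A))$ and $\mu_{1/2+\eps}(B(A))\le\Psi^+(A)$.
\end{lemma}

\begin{proof}
The space $J_A\cap V_k$ has $h_A(k)$ distinct leading sets. Each belongs to $B(A)$ and has at most $k$ elements. Hence $\Delta(A)\succeq\{|S|:S\in B(A)\}$ as multisets. Since $\mu_{1/2\pm\eps}(B(A))=\sum_{S\in B(A)}\varphi_n^\pm(|S|)$, Claim~\ref{claim:dom} finishes the proof.
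\end{proof}

\monothm*

\begin{proof}
Take $B=B(A)$. By Lemma~\ref{lemma:rec} it is an up-set, and the recursion there shows that it does not depend on the field. The first part is Lemma~\ref{lemma:game}. The second follows from Lemmas~\ref{lemma:compare} and \ref{lemma:reflect}.

Finally, let $\bX$ be an $\eps$-coalition source. The sets $\bS\cup\bT$ and $\bS\setminus\bT$ have distributions $\mu_{1/2+\eps}$ and $\mu_{1/2-\eps}$, respectively. Averaging Lemma~\ref{lemma:game} over $\bT$ and applying Lemma~\ref{lemma:compare} gives
\[
\Psi^-(A)\le\Pr[\bX\in A]\le\Psi^+(A).
\]
This is the only property of the sources used to prove the two bounds of Theorem~\ref{thm:sv}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:circ}, \ref{thm:walk} and \ref{thm:spread}}\label{sec:apps}

\subsection{Proof of Theorem~\ref{thm:circ}}

\circthm*

\begin{proof}
For $\eps\le1/4$ we have $\ln w\le4\eps/(1-4\eps^2)\le6\eps$. By Theorems~\ref{thm:sv} and \ref{thm:mono}, every degree-$m$ event $A$ satisfies
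\begin{equation}\label{eq:rel}
|\Pr[\bX\in A]-\Pr[\bU\in A]|\le(e^{6\eps m}-1)\Pr[\bU\in A].
\end{equation}

Take the polynomials $\bQ_j$ of Lemma~\ref{lemma:rs}, independent of $\bX$ and $\bU$, and put $\bQ_0=0$. Define
\[
A_j^+=\{x:\bQ_j(x)=1,\ \bQ_{j-1}(x)=0\},\qquad
A_j^-=\{x:\bQ_j(x)=0,\ \bQ_{j-1}(x)=1\}.
\]
These are disjoint events of degree at most $2jL_0$. In expectation over the polynomials, their total uniform measure is at most $2^{-j}+2^{-(j-1)}=3\cdot2^{-j}$.

As a real-valued function, $\bQ_t=\sum_{j\le t}(\mathbf 1_{A_j^+}-\mathbf 1_{A_j^-})$. Also $\E\,\bQ_t(x)\to C(x)$ for every $x$ as $t\to\infty$. Put $\gamma=12\eps L_0$. Applying \eqref{eq:rel} term by term and averaging gives
\[
|\Pr[C(\bX)=1]-\alpha|\le\sum_{j\ge1}3\cdot2^{-j}(e^{\gamma j}-1).
\]
If $\gamma\le1/4$, then $e^{\gamma j}-1\le\gamma je^{j/4}$, so the sum is at most
\[
3\gamma\sum_{j\ge1}j\,(e^{1/4}/2)^j\le16\gamma.
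\]
If $\gamma>1/4$, the bound $16\gamma$ on the advantage is trivial. In both cases the advantage is at most $192\eps L_0$.

For the second statement, take $j=\lceil\log(2/\alpha)\rceil$. Then $2^{-j}\le\alpha/2$ and $j\le\log(4/\alpha)$. By \eqref{eq:rel},
\[
\Pr[C(\bX)=1]\le e^{6\eps jL_0}\cdot\frac{3\alpha}2+\frac\alpha2\le2\alpha\,(4/\alpha)^{9\eps L_0}.
\]
Both statements follow with $c=192c_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:walk}}

It is enough to check that the labels seen so far say little about the next one. The calculation is in the appendix.

\begin{restatable}{claim}{walkclaim}\label{claim:walk}
The sequence $\bX$ in Theorem~\ref{thm:walk} is a $(3\lambda/2)$-SV source.
\end{restatable}

\walkthm*

\begin{proof}
Apply Theorems~\ref{thm:sv} and \ref{thm:circ} with $\eps=3\lambda/2\le1/8$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spread}}

\spreadthm*

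\begin{proof}
Let $B$ be the up-set from Theorem~\ref{thm:mono}, and let $\alpha=\Pr[\bU\in A]=\mu_{1/2}(B)$. With $K$ as in Theorem~\ref{thm:fknp}, put
\[
\eta=2\sqrt{K\kappa d\log n},\qquad\delta=\frac{K\kappa\log n}{\eta}=\frac{\eta}{4d}.
\]
We show that the advantage is at most $2\eta$. We may assume $\kappa>0$ and $\eta<1/2$, so that $\delta<1$.

Let $\cF$ be any up-set. If $\Pr[\bT\in\cF]\ge\eta$, then $\bT$ conditioned on $\cF$ is $(\kappa/\eta)$-spread, and Theorem~\ref{thm:fknp} gives $\mu_\delta(\cF)\ge1/2$. So in all cases
\begin{equation}\label{eq:spread}
\Pr[\bT\in\cF]\le\eta+2\mu_\delta(\cF).
\end{equation}
The second part of Theorem~\ref{thm:mono}, with the calculation in \eqref{eq:additive}, gives
\[
\mu_{(1+\delta)/2}(B)-\mu_{(1-\delta)/2}(B)\le2\delta d.
\]
Since $B$ is an up-set, $\alpha$ lies between these two measures.

For each $S\notin B$, apply \eqref{eq:spread} to the up-set $\{R:S\cup R\in B\}$. Averaging over a uniform $\bS$, and using the first part of Theorem~\ref{thm:mono}, we get
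\[
\Pr[\bX\in A]-\alpha\le\Pr[\bS\notin B,\ \bS\cup\bT\in B]\le\eta+2\big(\mu_{(1+\delta)/2}(B)-\alpha\big)\le\eta+4\delta d=2\eta.
\]
For each $S\in B$, apply \eqref{eq:spread} to the up-set $\{R:S\setminus R\notin B\}$. In the same way,
\[
\alpha-\Pr[\bX\in A]\le\eta+2\big(\alpha-\mu_{(1-\delta)/2}(B)\big)\le2\eta.\qedhere
\]
\end{proof}

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lemma:rs}}

\rslemma*

\begin{proof}
A $\mathrm{MOD}_p$ gate with inputs $y_i$ is computed by $(\sum_iy_i)^{p-1}$. Replace an OR gate by
\[
1-\prod_{a=1}^t\Big(1-\Big(\sum_i\rho_{a,i}y_i\Big)^{p-1}\Big),
\]
where the coefficients $\rho_{a,i}\in\F_p$ are independent and uniform. This polynomial is Boolean-valued and has degree at most $(p-1)t$. It errs with probability at most $2^{-t}$ on each input. AND gates are handled by negation.

Use $t=\lceil\log(20s)\rceil$ below the output gate, and $t=5$ at the output gate. By a union bound, the composed polynomial errs with probability at most $1/10$ on each input. Its degree is at most
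\[
5(p-1)\big((p-1)\lceil\log(20s)\rceil\big)^{D-1}.
\]
Let $\bQ_j$ be the majority of $2j+1$ independent copies, written as a multilinear polynomial in those copies. This multiplies the degree by at most $3j$. The error is at most $(4\cdot\frac1{10}\cdot\frac9{10})^{j}\le2^{-j}$.
\end{proof}

\subsection{Proof of Claim~\ref{claim:walk}}

\walkclaim*

\begin{proof}
Let the graph have $N$ vertices and normalized adjacency matrix $G$. Let $u$ be the uniform distribution on the vertices, so $\|u\|_2=N^{-1/2}$. Let $\nu$ be the law of the $i$th vertex, conditioned on the first $i-1$ labels. We show by induction that
\[
\|\nu-u\|_2\le3\lambda\|u\|_2.
\]
This holds for $i=1$, where $\nu=u$.

Suppose it holds at step $i$. Let $\chi$ be the indicator vector of the vertices with label $b$, and let $\pi=\langle\nu,\chi\rangle$ be the conditional probability of that label. By Cauchy--Schwarz,
\[
|\pi-\tfrac12|=|\langle\nu-u,\chi-\tfrac12\mathbf 1\rangle|\le3\lambda N^{-1/2}\cdot\frac{\sqrt N}2=\frac{3\lambda}2.
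\]
This is the required bound on the bias, and it implies $\pi\ge3/8$.

Let $\nu'$ be $\nu$ conditioned on the label $b$. Since $\nu-u$ is orthogonal to $u$ and $3\lambda\le1/4$,
\[
\|\nu'\|_2\le\tfrac83\|\nu\|_2\le\tfrac83\sqrt{1+\tfrac1{16}}\,\|u\|_2\le3\|u\|_2.
\]
The next vertex has law $G\nu'$, and
\[
\|G\nu'-u\|_2\le\lambda\|\nu'-u\|_2\le\lambda\|\nu'\|_2\le3\lambda\|u\|_2.\qedhere
\]
\end{proof}

\end{document}
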